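# Global attractors in generalized hybrid metric-Palatini gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the scalar-tensor representation of $f(R,\mathcal R)$ gravity to Hessians of any constant rank, and show that the degenerate theories reproduce, locally, every Brans-Dicke function and potential. We then determine the global late-time cosmology of the homogeneous functions $f$ with a confining potential. An exact Lyapunov function is constructed in the presence of any mixture of barotropic fluids and negative spatial curvature. It proves that every expanding solution approaches scaling, with an expansion rate fixed by one equation in one variable. A cosmic no-hair theorem is obtained for matter coupled to the Jordan metric.

## I. Introduction

Cosmic acceleration has prompted the study of many gravitational actions that are nonlinear in the curvature. Hybrid metric-Palatini gravity [1] uses two curvature scalars, the scalar $R$ of the metric and the scalar $\mathcal R$ of an independent connection. Tamanini and Böhmer [2] considered a general function $f(R,\mathcal R)$ and proved its equivalence with a bi-scalar theory when the Hessian of $f$ is non-degenerate. They studied the cosmology of three potentials through critical points and numerical phase portraits.

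The equivalence had also been found by Flanagan [3], who showed that the field space is hyperbolic. He remarked that a vanishing Hessian determinant leaves one scalar, and treated two such cases. Recent reconstruction results still assume non-degeneracy [4]. The cosmological critical points of four families of functions $f$ were examined in [5].

More is known from the literature on two-field models. Non-geodesic scaling solutions and their linear stability were studied in [6–8]. Global bounds, and convergence for some couplings, were proved in [9] for axions without a potential. The work closest to ours is that of Grimm, van de Heisteeg and Revello [10], who classified the late-time solutions for a hyperbolic field space and a class of rational potentials. Their universe is spatially flat and contains no fluid.

In the present paper we first remove the non-degeneracy assumption from the equivalence and prove a converse. Our main result, Theorem 2, is a global convergence theorem which includes matter and negative curvature, and allows a free function in the potential. A fluid destroys the monotonicity of the variable on which [10] relies. We replace it with a Lyapunov function which, to our knowledge, is new. As applications we prove that two attractors found numerically in [2] are global, and show that a third is not an attractor.

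We set $8\pi G=1$ and take

$$S=\frac12\int d^4x\sqrt{-g}\,f(R,\mathcal R), \tag{1}$$

where $\mathcal R$ is built from a torsionless connection $\hat\Gamma$, and $f$ is smooth with $f_{\mathcal R}\neq0$. The connection equation makes $\hat\Gamma$ the Levi-Civita connection of $|f_{\mathcal R}|g_{\mu\nu}$. The metric equation is

$$f_RR_{\mu\nu}+f_{\mathcal R}\mathcal R_{\mu\nu}-\tfrac12fg_{\mu\nu}-(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)f_R=T_{\mu\nu}. \tag{2}$$

## II. Equivalent actions and the Einstein frame

Define

$$\pi(R,\mathcal R)=(\chi,\xi)=(f_R,-f_{\mathcal R}),\qquad V=\chi R-\xi\mathcal R-f ,$$

so that

$$dV=R\,d\chi-\mathcal R\,d\xi. \tag{3}$$

Suppose that the Hessian has constant rank $j\in\{0,1,2\}$ near a point. Such points form an open dense set for every $f$. By the constant rank theorem, $\pi$ maps a small disc $D$ about the point onto a $j$-dimensional submanifold $\mathcal M$. By (3), $V$ descends to a function on $\mathcal M$.

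Fix $m\in\mathcal M$. The pairs $(R,\mathcal R)$ which satisfy (3) on $T_m\mathcal M$ form an affine space $A_m$ of dimension $2-j$. The fibre $\pi^{-1}(m)\subset D$ lies in $A_m$ and has the same dimension, so it is open in $A_m\cap D$. It is also closed there, and $A_m\cap D$ is convex. Hence

$$\pi^{-1}(m)=A_m\cap D. \tag{4}$$

Now consider the action

$$S=\frac12\int d^4x\sqrt{-g}\,(\chi R-\xi\mathcal R-V),\qquad(\chi,\xi)\in\mathcal M. \tag{5}$$

Variation along $\mathcal M$ gives $(R,\mathcal R)\in A_{(\chi,\xi)}$. For curvatures in $D$, Eq. (4) shows that this is equivalent to $\chi=f_R$ and $\xi=-f_{\mathcal R}$. The Lagrangian then equals $f$, and the remaining variations give exactly the field equations of (1). Eliminating the connection gives $\mathcal R=R-3\Box\xi/\xi+3(\partial\xi)^2/2\xi^2$. With $\phi=\chi-\xi$, and up to a boundary term,

$$S=\frac12\int d^4x\sqrt{-g}\left[\phi R-\frac{3}{2\xi}(\partial\xi)^2-V\right],\qquad(\chi,\xi)\in\mathcal M. \tag{6}$$

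For $j=2$ this is the result of [2,3]. For $j=1$, wherever $\phi$ parametrizes $\mathcal M$, it is a Brans-Dicke theory with

$$\omega(\phi)=\frac{3\phi}{2\xi}\,\xi_\phi^2. \tag{7}$$

The two examples excluded in [2] are now covered. The function $e^{R+\mathcal R}$ gives $\omega=-3/4$ and $V=\frac\phi2(\ln\frac\phi2-1)$. The function $\sqrt{R\mathcal R}$ gives $V=0$ on the curve $\chi\xi=-1/4$.

Conversely, let smooth functions $\omega(\phi)\ne0$ and $V(\phi)$ be given near some $\phi_0>0$. Then (7) is solved by $\xi=\mathrm{sgn}(\omega)X^2$, where $X>0$ and $X_\phi=\sqrt{|\omega|/6\phi}$. Since $X_\phi\neq0$, the integration constant can be chosen so that $\xi_{\phi\phi}(\phi_0)\neq0$. Put

$$\Psi(\phi;R,\mathcal R)=\phi R+\xi(\phi)(R-\mathcal R)-V(\phi).$$

For each $\phi$ near $\phi_0$, the equation $\Psi_\phi=0$ defines a line in the $(R,\mathcal R)$ plane, on which $\Psi_{\phi\phi}$ vanishes at exactly one point. Near any other point we solve for $\phi(R,\mathcal R)$ and set $f=\Psi$. This function has $f_R=\phi+\xi$ and $f_{\mathcal R}=-\xi$. Its Hessian has rank one, because $\Psi_{\phi R}+\Psi_{\phi\mathcal R}=1$ implies $d\phi\neq0$. We have proved the following.

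**Theorem 1.** *Where the Hessian of $f$ has constant rank $j$, the theory (1) is locally equivalent to the theory (6) with $j$ scalar fields. Every Brans-Dicke theory with $\omega(\phi)\ne0$ and any potential arises locally from a rank-one $f$, away from one value of $R-\mathcal R$ for each $\phi$.*

From now on we take $j=2$ and work in the ghost-free sector $\phi,\xi>0$. Following [3], we write $\chi=e^{2\tau}$ and $\xi=e^{2\tau}\tanh^2r$. In terms of $\tilde g_{\mu\nu}=\phi g_{\mu\nu}$ the action is

$$S=\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{2}-3(\partial r)^2-3\cosh^2r\,(\partial\tau)^2-W\right],\qquad W=\frac{V}{2\phi^2}. \tag{8}$$

Let $f$ be homogeneous of degree $n\neq1$ on a cone where $\pi$ is invertible. Then $V$ is homogeneous of degree $n/(n-1)$, and

$$W=e^{-\lambda\tau}F(r),\qquad\lambda=\frac{2(n-2)}{n-1},\qquad F=\tfrac12\cosh^4r\;V(1,\tanh^2r). \tag{9}$$

We allow any real $\lambda$ and any *confining* $F$. By this we mean that $F$ is positive and $C^2$ on an open interval $I$, and tends to $+\infty$ at both ends.

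For example, any $V$ which is positive and $C^2$ on the sector $0\le\xi\le\chi$, $\chi>0$, gives a confining even function on $I=\mathbb R$. In that case solutions are continued by (8) through $r=0$, where $\hat\Gamma$ is singular but the metric is regular. Model I below has $I=(0,\infty)$ and needs no continuation.

## III. Global cosmological dynamics in the Einstein frame

As in [2], we couple matter to the Einstein metric. We take finitely many fluids with

$$\rho_i\propto a^{-3\gamma_i},\qquad\rho_i>0,\qquad0<\gamma_1<\gamma_2<\dots\le2,\qquad\gamma_1<2.$$

Negative spatial curvature counts as a fluid with $\gamma_i=2/3$, and the shear of Bianchi types I and V as one with $\gamma_i=2$. Put

$$\rho=\sum\rho_i,\qquad\gamma=\sum\gamma_i\rho_i/\rho,\qquad\eta=1-\gamma/2,\qquad d=\gamma_1/2.$$

A prime denotes $d/dN$, where $N=\ln a$. Since $-\gamma'/3$ is the variance of the $\gamma_i$ with weights $\rho_i/\rho$, the function $\eta$ is positive and non-decreasing. Its limit is $\eta_1=1-d$.

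The cosmological equations are

$$3H^2=3\dot r^2+3\cosh^2r\,\dot\tau^2+W+\rho,\qquad\dot H=-3\dot r^2-3\cosh^2r\,\dot\tau^2-\tfrac12\gamma\rho, \tag{10}$$

$$\ddot r+3H\dot r=\sinh r\cosh r\,\dot\tau^2-\tfrac16W_r,\qquad\frac{d}{dt}(a^3\cosh^2r\,\dot\tau)=\tfrac\lambda6a^3W. \tag{11}$$

If $H>0$ initially, it stays positive because $3H^2\ge W>0$. It is non-increasing, so $\dot r$, $\dot\tau$ and $W$ are bounded. On finite time intervals $\tau$ and $F$ are therefore bounded, and $r$ stays in a compact subset of $I$. The solution thus exists for all later times. Moreover $\dot H\ge-3H^2$ implies $N\to\infty$.

Take $\lambda\neq0$ and introduce the dimensionless variables

$$v=r',\qquad y^2=\frac{W}{3H^2},\qquad z=\sqrt{\frac{\rho}{3H^2}},\qquad b=\frac6\lambda\cosh^2r\;\tau',\qquad q(r)=\frac{\lambda^2}{36\cosh^2r}.$$

Equations (10) become

$$v^2+qb^2+y^2+z^2=1,\qquad\epsilon\equiv-\frac{\dot H}{H^2}=3v^2+3qb^2+\tfrac32\gamma z^2. \tag{12}$$

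With $h=a^3H$ we find

$$h'=3h(y^2+\eta z^2),\qquad(hb)'=3hy^2,\qquad(hz)'=3\eta hz. \tag{13}$$

The key step is to replace $b$ by

$$\sigma=\frac{1-b}{z}=\frac{h-hb}{hz}.$$

Then $b=1-z\sigma$, and the system reads

$$\begin{aligned}r'&=v, & v'&=-(3-\epsilon)v+qb^2\tanh r-\frac{y^2F_r}{2F},\\ \sigma'&=3\eta(z-\sigma),\qquad & z'&=(\epsilon-\tfrac32\gamma)z.\end{aligned} \tag{14}$$

### A. A Lyapunov function

We first show that every solution enters the region $|\sigma|<1$ and stays there. By (13), $M=hz$ grows at least as fast as $e^{3\eta(0)N}$, and

$$[M(\sigma\pm1)]'=3\eta M(z\pm1).$$

The upper sign gives $M(\sigma+1)\to\infty$, so eventually $\sigma>-1$. The lower sign shows that $\sigma<1$ persists once it holds.

Suppose that $\sigma\geq1$ for all $N$. Then $\int\eta M(1-z)\,dN$ converges, and hence

$$\int_0^\infty e^{3\eta(0)N}(1-z^2)\,dN<\infty. \tag{15}$$

Since $\tau'^2\le qb^2\le1-z^2$, the Cauchy-Schwarz inequality shows that $\tau$ is bounded. So $W$ has a positive lower bound, and so has $y^2$, because $H$ is non-increasing. This contradicts (15), as $y^2\le1-z^2$.

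In the region $|\sigma|<1$ we have $0<b<2$. Set $\theta=1-\sigma^2$ and define

$$L=\frac{F(r)\,b^2}{y^2\,\theta^{1/\eta}}. \tag{16}$$

Note that $Fb^2/y^2=3(hb)^2e^{\lambda\tau-6N}$ and $\lambda\tau'=6qb$. Equations (12) and (13) then give

$$\left(\ln\frac{Fb^2}{y^2}\right)'=\frac6b\,(y^2+qb^2-b)=-\frac6b\left[v^2+z(z-\sigma)\right].$$

From (14),

$$\left(-\frac{\ln\theta}{\eta}\right)'=\frac{6\sigma(z-\sigma)}{\theta}+\frac{\eta'}{\eta^2}\ln\theta.$$

Adding these and using $z\theta-\sigma b=z-\sigma$, we obtain

$$\boxed{(\ln L)'=-\frac6b\left[v^2+\frac{(z-\sigma)^2}{1-\sigma^2}\right]+\frac{\eta'}{\eta^2}\ln(1-\sigma^2)\le0.} \tag{17}$$

The last term is non-positive because $\eta'\ge0$.

The use of scaling symmetries to build monotone functions is familiar from Bianchi cosmology [11]. In vacuum, the variable $b$ and an integral identity for $F/y^2$ appear in [10]. The new ingredients here are $\sigma$ and the factor $\theta^{-1/\eta}$, which complete the square. They require no prior knowledge of the attractor.

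The function $L$ also confines the solution. The identity $b^2-\theta(1-z^2)=(z-\sigma)^2$ gives $y^2\le1-z^2\le b^2/\theta$, so

$$L\ge F\,\theta^{1-1/\eta}\ge F\,\theta^{-d/\eta_1}\ge F\ge\min F>0. \tag{18}$$

Since $L$ is bounded above, $r$ stays in a compact subset of $I$ and $\theta$ has a positive lower bound. The same then holds for $b\ge1-|\sigma|\geq\theta/2$ and for $y^2\ge Fb^2/L$. Finally, (17) and (18) imply

$$\int^\infty\left[v^2+(z-\sigma)^2\right]dN<\infty. \tag{19}$$

### B. Late-time behaviour

We use Barbalat's lemma [12]: if a function has a finite limit and a uniformly continuous derivative, that derivative tends to zero. Uniform continuity holds here because the solution stays in a compact set on which (14) is $C^1$, and $\gamma'$ is bounded.

Applied to the integral (19), the lemma gives $v\to0$ and $u\equiv z-\sigma\to0$. Applied to $v$ and $u$, it gives $v'\to0$ and $u'\to0$, and hence $z'\to0$. Every limit point of the solution is therefore a critical point of (14) with $\gamma=\gamma_1$ and $y>0$.

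To describe these points, let

$$P(r,\sigma)=\ln F-\frac{d}{\eta_1}\ln\theta-\ln(1-q\theta),$$

whose derivatives are

$$P_r=\frac{F_r}{F}-\frac{2q\theta\tanh r}{1-q\theta},\qquad P_\sigma=\frac{2\sigma(d-q\theta)}{\eta_1\theta(1-q\theta)}.$$

For $v=u=0$ and $\gamma=\gamma_1$ we have $b=\theta$ and $y^2=\theta(1-q\theta)$, and (14) reduces to

$$v'=-\tfrac12y^2P_r,\qquad z'=-\tfrac32\eta_1\theta y^2P_\sigma. \tag{20}$$

The critical points are thus the stationary points of $P$. They are scaling solutions, listed in Table I.

**Table I.** Critical points with $y>0$. In both families $r$ must satisfy $F_r/F=2\epsilon\tanh r/(3-\epsilon)$.

| Family | $z^2=\sigma^2$ | Existence | $\epsilon$ |
|---|---|---|---|
| Scalar dominated | $0$ | $q<1$ | $3q$ |
| Matter scaling | $1-d/q$ | $q>d$ | $3d$ |

The limit set of a solution is connected, so if the critical points are isolated the solution converges to one of them. They are isolated whenever $F$ is analytic and not a multiple of $\cosh^{2d/\eta_1}r$. Indeed, the condition in Table I can otherwise hold identically only if $F\propto1-q$, which is not confining.

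The limit cannot be a scalar-dominated point with $q>d$. There $z'/z\to3(q-d)>0$, which is incompatible with $0<z\to0$. Consequently the limit $r_*$ of $r$ solves

$$G(r)\equiv\frac{F_r}{F}-\frac{2e(r)\tanh r}{3-e(r)}=0,\qquad e(r)=\min\left\{\frac{\lambda^2}{12\cosh^2r},\ \frac{3\gamma_1}{2}\right\}. \tag{21}$$

It remains to decide which roots are reached generically. In the variables $(r,v,\sigma,u)$, at a critical point,

$$\partial_uv'=\sigma(1-q\theta)P_r=0,\qquad\partial_vu'=0,\qquad\partial_uu'=3(q\theta-d)(\theta-2\sigma^2)-3\eta_1.$$

The last expression equals $-(3-\epsilon)$ in both families. Together with (20), this gives the linearized system

$$\delta r''+(3-\epsilon)\delta r'=-\tfrac12y^2\,\delta P_r,\qquad\delta\sigma''+(3-\epsilon)\delta\sigma'=-\tfrac92\eta_1^2\theta y^2\,\delta P_\sigma. \tag{22}$$

This is a damped oscillator with positive masses, whose stiffness matrix is the Hessian of $P$. With several fluids we add the ratios $\rho_i/\rho_1$ as variables. The Jacobian is then block triangular, with extra eigenvalues $-3(\gamma_i-\gamma_1)<0$.

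If the Hessian of $P$ is positive definite, the point is a sink. If it has a negative direction, (22) has a positive eigenvalue. By the centre-stable manifold theorem [13], the solutions converging to the point then lie in a countable union of $C^1$ submanifolds of positive codimension.

At the admissible points with $q\neq d$ we have $P_{\sigma\sigma}>0$. Also, $G$ is the derivative of $P$ along the corresponding curve $P_\sigma=0$. The two cases are therefore $G_r>0$ and $G_r<0$. This completes the proof of our main result.

**Theorem 2.** *Let $W=e^{-\lambda\tau}F(r)$, with $\lambda\neq0$ and $F$ confining, and let the fluids be as above.*

1. *Every initially expanding solution expands forever and approaches the set of scaling solutions in Table I. In particular there are no limit cycles, chaotic attractors or kinetic-dominated final states.*
2. *If these scaling solutions are isolated, then $r$ tends to a root $r_*$ of (21), and*
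$$w_{\rm eff}\to\min\left\{\frac{\lambda^2}{18\cosh^2r_*},\gamma_1\right\}-1,\qquad\frac{\rho}{3H^2}\to\max\left\{0,\,1-\frac{18\gamma_1\cosh^2r_*}{\lambda^2}\right\}.$$
3. *A root with $q(r_*)\neq d$ attracts a non-empty open set of initial data if $G_r(r_*)>0$, and a set of measure zero if $G_r(r_*)<0$.*

Convergence for $\lambda=0$ is elementary. In that case $\min F\le F\le3H^2$, so $r$ is confined and $\int\epsilon\,dN<\infty$. Barbalat's lemma gives $\epsilon\to0$ and $F_r\to0$, in agreement with (21).

The proof is unchanged if $\cosh r$ is replaced by any $C^2$ function $c(r)\ge1$, and $\tanh r$ by $c_r/c$. It therefore covers hyperbolic field spaces of any curvature. In particular it adds fluids and negative spatial curvature to the four-dimensional single-sector models of [10] with strictly positive potential.

### C. Model I: $f=\pm R^\alpha\mathcal R^\beta$

Let $n=\alpha+\beta$ satisfy $\alpha(n-1)>0>\beta(n-1)$. We take $R,\mathcal R>0$ and give $f$ the sign of $n-1$. Then $\pi$ maps this quadrant bijectively onto $\chi,\xi>0$, and $V=(n-1)f\propto(\chi^\alpha\xi^\beta)^{1/(n-1)}$. With $\mu=-\beta/(n-1)>0$,

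$$F\propto\frac{\cosh^4r}{\tanh^{2\mu}r},\qquad G=2\tanh r\left[2-\frac{\mu}{\sinh^2r}-\frac{e}{3-e}\right].$$

This $F$ is confining on $(0,\infty)$, so no solution leaves the ghost-free sector. The bracket increases strictly from $-\infty$ to $2$, and by the same monotonicity each family in Table I has at most one member. Hence **all expanding solutions converge to the same scaling solution.**

If $e$ is set to $1$, the bracket vanishes at $\sinh^2r=2\mu/3$. By monotonicity, $e(r_*)<1$ exactly when $e<1$ at that point. For $\gamma_1\ge2/3$ the attractor therefore accelerates if and only if

$$\lambda^2<12+8\mu.$$

For $\gamma_1=1$ and $\lambda^2>18(1+\mu)$, the attractor has $\sinh^2r_*=\mu$ and matter fraction $1-18(1+\mu)/\lambda^2$.

Monomials were studied in [5], where no global attractor was found. There is no conflict, since that analysis couples matter to $g_{\mu\nu}$ and includes closed universes and other signs of $\phi$ and $\xi$.

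### D. Model II: $W=W_0\,\phi^{-\lambda/2}$ + Matter

For $\lambda>0$ this is Model 3 of [2], with the same $\lambda$. It is an axion-dilaton system whose critical points are well known [6,7,14]. It does not itself come from a function $f$, because (3) would give $R=V_\chi=-V_\xi=\mathcal R$ identically. Theorem 2 applies all the same, with $F=W_0\cosh^\lambda r$ on $\mathbb R$ and

$$G=\tanh r\left[\lambda-\frac{2e}{3-e}\right].$$

Let $e_B=3\lambda/(\lambda+2)$. The critical points are isolated unless $3\gamma_1/2=e_B<\lambda^2/12$, a case we set aside.

If $e(0)\le e_B$, the only root is $r=0$. If $e(0)>e_B$, there are two further roots with $e=e_B$. In that case $P_{rr}<0$ at $r=0$, so this point attracts a set of measure zero. For almost all solutions, therefore,

$$\epsilon\to\min\left\{\frac{\lambda^2}{12},\ \frac{3\gamma_1}{2},\ \frac{3\lambda}{\lambda+2}\right\}. \tag{23}$$

The variable $x$ of [2] is $x=\tau'-v\tanh r$, which tends to $2\epsilon/\lambda$. This identifies the limits in Table II.

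**Table II.** Late-time limits of Model II.

| Smallest entry in (23) | Point in [2] | $w_{\rm eff}$ | Solutions attracted |
|---|---|---|---|
| First | $C$ | $\lambda^2/18-1$ | All |
| Second | $E$ | $\gamma_1-1$ | All |
| Third (strictly) | $B$ | $(\lambda-2)/(\lambda+2)$ | Almost all |

The inequality $e_B<\lambda^2/12$ forces $\lambda>\sqrt{37}-1$, and hence $e_B>2$. For $\gamma_1\le4/3$, neither the third row nor the excluded case can occur. Thus $C$ or $E$ attracts every solution containing matter, as the phase portraits of [2] suggested.

### E. Model III: $W=W_0\,(\xi/\phi)^{\ell/2}$

This is Model 2 of [2], which has no matter. We write $\ell$ for the exponent called $\lambda$ there. Here $W=W_0|\sinh r|^\ell$ vanishes at $r=0$, so it is not confining. For $0<\ell<6$, Ref. [2] reports a global attractor $D_1$ with $x=\ell/6$ and $y^2=1-\ell^2/36$, after assuming that a singular term vanishes.

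No solution converges to this point. Since $W$ is independent of $\tau$, the quantity $h\cosh^2r\;\tau'$ is constant. If $y^2$ had a positive limit, then $h'=3hy^2$ would give $h\to\infty$, and hence $\tau'\to0$. It would follow that

$$(\ln\cosh r)'=\tau'-x\to-\ell/6,$$

which is impossible because $\cosh r\ge1$. A phase close to $D_1$ can only be transient.

## IV. Matter coupled in the Jordan frame

Radiation is conformally invariant, so Theorem 2 covers it in either frame. We now allow any untilted fluids with $1\le\gamma_i\le4/3$, coupled minimally to $g_{\mu\nu}$, or no fluid at all. The spacetime may be of any Bianchi type other than IX. The treatment of shear and curvature follows Wald [15] and Kitada and Maeda [16].

Assume that $|\lambda|<2$, which for homogeneous $f$ means $n>3/2$. Assume also that $F$ is confining and that $F/\cosh r$ has a positive lower bound. Below, $C$ denotes positive constants depending on the solution.

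The Einstein-frame densities are

$$\rho_i\propto a^{-3\gamma_i}(e^{-\tau}\cosh r)^{\nu_i},\qquad\nu_i=4-3\gamma_i\in[0,1],$$

and they add to $W$ in the scalar equations. Let $\Sigma^2$ be half the squared shear tensor, and put $Q=\Sigma^2-\frac12{}^{(3)}\!R$. For these Bianchi types $Q\ge\Sigma^2$ [15]. The right-hand sides in (10) acquire the terms $Q$ and $-(Q+2\Sigma^2)/3$ respectively, and

$$Q'=-2Q-4\Sigma^2\le-2Q.$$

Global existence follows as before, since the shear is also bounded by a multiple of $H$.

The Friedmann constraint gives $|\tau'|\le1$. Hence

$$W\ge C^{-1}e^{-|\lambda|N},\qquad\rho_i/W\le Ce^{-(3\gamma_i-|\lambda-\nu_i|)N}.$$

As $|\lambda-\nu_i|<3\le3\gamma_i$, there is a $k>0$ such that $(\rho+Q)/W\le Ce^{-kN}$. With $p=\cosh^2r\;\tau'$ we then have $h'\ge3hy^2$ and

$$h'=3hy^2\left[1+O(e^{-kN})\right],\qquad(hp)'=3hy^2\left[\lambda/6+O(e^{-kN})\right].$$

It follows that $|[h(p-\lambda/6)]'|\le Ce^{-kN}h'$.

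Since $H$ is non-increasing and $3H^2\ge W$, we also have $C^{-1}e^{2N}\le h\le Ce^{3N}$. Integrating separately over $[0,N/2]$ and $[N/2,N]$ gives

$$|p-\lambda/6|\le C\frac{h(N/2)}{h(N)}+Ce^{-kN/2}\le C\left(e^{-N/2}+e^{-kN/2}\right).$$

Next,

$$\left(\ln\frac{F}{y^2}\right)'=\lambda\tau'-2\epsilon\le-6v^2-6\tau'(p-\lambda/6),$$

and the last term is integrable. Since $F/y^2\ge F\ge\min F$, we conclude that $r$ stays in a compact set, $y$ has a positive lower bound, and $\int v^2dN<\infty$.

As $v'$ is bounded, $v\to0$. Therefore $\epsilon-3q\to0$, and

$$v'=q\tanh r-(1-q)\frac{F_r}{2F}+o(1).$$

Integrating over unit intervals of $N$, on which $r$ becomes constant, shows that the right-hand side tends to zero. We have proved the following.

**Theorem 3.** *Under the assumptions of this section, the matter, shear and curvature fractions of every initially expanding solution decay exponentially in $N$. The field $r$ approaches the roots of (21), with $e=\lambda^2/(12\cosh^2r)$, and $\epsilon-e(r)\to0$. Since $e<1/3$, the Einstein-frame expansion eventually accelerates.*

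For Model I with $n>3/2$ the root is unique. All these Bianchi solutions then share one isotropic attractor.

## V. Conclusions

We have extended the scalar-tensor form of generalized hybrid metric-Palatini gravity to degenerate Hessians, and found that the degenerate theories locally contain all Brans-Dicke theories with $\omega\neq0$.

For homogeneous $f$ with a confining potential, the identity (17) turns the local study of critical points into a statement about all flat and open expanding solutions with matter. Their possible final states are the roots of (21). The monomials of Model I have a unique attractor, with a sharp condition for acceleration. The attractors proposed in [2] for the model with matter are global, while the one proposed for the coupled potential is only a transient.

The equivalence does not cover points where the rank of the Hessian changes. The cosmological results do not cover closed universes, inhomogeneous perturbations or non-homogeneous $f$. For $|\lambda|\ge2$ they also leave out flat vacuum solutions, for which see [10], and dust coupled to the Jordan metric. It would be interesting to know whether an analogue of (16) exists in the last case.
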